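\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pdeg}{pardeg}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bV}{\mathbb V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\pH}{{}^p\!H}

\begin{document}

\title{Semi-continuity of the spectrum across different fibres}
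\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The semi-continuity theorem of Varchenko and Steenbrink controls those singular points of a deformation which lie on one fibre. We prove two laws which the spectrum obeys when the fibres are taken together. First, the spectrum of a singularity majorises the union of the spectra into which it splits. Second, the spectral numbers which $r$ fibres contribute to a half-open unit interval are at most as many as the original spectral numbers in the concentric interval of length $r$. The same laws hold for arbitrary complex polynomials and govern the exchange of singularities at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Some forty years ago Varchenko \cite{Va} and Steenbrink \cite{St} proved Arnold's conjecture on the semi-continuity of the spectrum. Suppose that an isolated singularity in $n$ variables deforms into several singular points lying on \emph{one} fibre. Then every interval $(a,a+1]$ contains at most as many of their spectral numbers as of the original ones. For points on different fibres this is false, since a Morsification moves the whole spectrum to $n/2$.

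As a rule, however, a deformation scatters the singularities over several fibres. This is notably so in the exchange phenomenon studied by Siersma and Tib\u ar \cite{ST2}. There the affine critical points of a polynomial ($\mu$-singularities) run away, on different levels, and merge into singularities at infinity ($\lambda$-singularities). The balance laws of \cite{ST2} concern the number of vanishing cycles. Its authors point to the spectrum as a finer invariant, but the relevant theorem of N\'emethi and Sabbah \cite{NS} does not allow $\lambda$-singularities.

We study here how the spectrum is distributed among different fibres. For any deformation of an isolated hypersurface singularity we prove (Theorem \ref{t:germ}):

\begin{itemize}
\item[$-$] the \emph{convexity law}: for every convex function $\varphi$, the sum of $\varphi(\alpha)$ over the spectral numbers of all the new critical points, on all levels, is at most the corresponding sum for the original singularity.

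\item[$-$] the \emph{interval law}: the singular points on any $r$ fibres have together at most as many spectral numbers in $(x-\frac12,x+\frac12]$ as the original singularity has in $(x-\frac r2,x+\frac r2]$. The case $r=1$ is the theorem of Varchenko and Steenbrink.
\end{itemize}

Next, for polynomials with arbitrary singularities, affine or at infinity:

\begin{itemize}
\item[$-$] both laws relate the spectra of the atypical fibres to the spectrum at infinity (Theorem \ref{t:poly}).

\item[$-$] both laws govern the exchange of singularities in any deformation, even if the degree jumps or atypical values escape (Theorem \ref{t:exch}).
\end{itemize}

Among the consequences are a quantitative non-splitting theorem, a bound for the number of singular points on $r$ fibres of a polynomial of degree $d$, and a limit on how much of a $\lambda$-singularity can turn into $\mu$-singularities (\S\ref{s:cons}).

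The proof has two main steps. In \S\ref{s:stab} we realise the spectra of a Hodge module on the line as the jumps of two filtrations on one vector space, and we show that these satisfy a stability condition. Both laws then follow by linear algebra. In \S\ref{s:tree} we attach a spectrum to every cluster of colliding atypical values, which allows us to pass to deformations.

Let us indicate the closest earlier work. Besides \cite{Va,St,NS}, Borodzik and N\'emethi \cite{BN} compare the singularities of one plane curve with the spectrum at infinity. Maxim and Messina \cite{MM} prove the semi-continuity of the numbers $\dim\Gr_F^p$ for the top cohomology of the general fibre of any polynomial. For several fibres there is Chmutov's asymptotic bound $7d^2/8$ for Morse points on two levels in two variables, see \cite{Ch,BLS}. Convex functions of spectral numbers appear in \cite{EF} in connection with analytic torsion, and a monotonicity of this kind is suggested by the renormalisation picture of Cecotti and Vafa \cite{CV}.

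As for methods, shifting the spectrum by a twist is Varchenko's idea, and the two lemmas of \S\ref{s:twist} are variants of formulas in \cite{DS,Ma}. Our stability condition is modelled on Fontaine's weak admissibility. Its proof is in the spirit of the Fourier--Laplace and Nahm transforms of \cite{Sab,AS}.

We close with some examples which show how tight the two laws are.

\section{Spectra in general}\label{s:spectra}

A \emph{spectrum} $\sigma$ is a finite multiset of rational numbers, which we regard as a measure. We write $\sigma(I)$ for the number of its elements in $I$, $|\sigma|=\sigma(\bR)$ and $\sigma(\varphi)=\sum_{\alpha\in\sigma}\varphi(\alpha)$. Note that a difference of two spectra is determined by its values on the intervals $(x-1,x)$, for $x$ in a dense set.

\begin{definition}\label{d:sub}
A family of spectra $(\sigma_c)_c$, almost all empty, is \emph{subordinate} to $\sigma$, written $(\sigma_c)_c\preceq\sigma$, if the following two conditions hold.
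\begin{itemize}
\item[(C)] $\sum_c\sigma_c(\varphi)\le\sigma(\varphi)$ for every convex function $\varphi:\bR\to\bR$.
\item[(I)] For finitely many indices $c$, let $I_c=(x_c-\frac{r_c}2,x_c+\frac{r_c}2]$ be intervals of positive integer lengths $r_c$ whose closures have a common point. Put $r=\sum r_c$ and $x=\frac1r\sum r_cx_c$. Then
\[ \sum_c\sigma_c(I_c)\le\sigma(I),\qquad\text{where } I=(x-\tfrac r2,x+\tfrac r2].\]
\end{itemize}
\end{definition}

By the Hardy--Littlewood--P\'olya theorem, (C) is equivalent to \emph{majorisation}: $\sigma$ and $\sum\sigma_c$ have the same size and the same sum, and for each $m$ the sum of the $m$ smallest elements of $\sigma$ is at most that of $\sum\sigma_c$. If the family has only one member $\sigma_0$, then (I) and $|\sigma_0|=|\sigma|$ force $\sigma_0=\sigma$.

The relation $\preceq$ is additive and invariant under simultaneous translation. It is also \emph{transitive}: if $(\sigma_c)_c\preceq\sigma$ and $(\sigma_{c,j})_j\preceq\sigma_c$ for all $c$, then $(\sigma_{c,j})_{c,j}\preceq\sigma$. Indeed, the merging of intervals in (I) is associative, and the closure of $I$ still contains the common point.

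Let $H$ be a mixed Hodge structure with an automorphism of finite order. In its spectrum $\Sp H$ the number $\alpha$ has multiplicity
\[\dim\Gr_F^{\lfloor\alpha\rfloor}H_{\exp(2\pi i\alpha)}.\]
The automorphism will be the identity, or the semi-simple part of the monodromy of a local system along a positively oriented circle in the $t$-line. The vanishing cohomology of a germ $g$ with an isolated critical point gives the usual spectrum $\Sp(g)\subset(0,n)$, which is symmetric about $n/2$.

\subsection{Hodge modules on the line}
We use Saito's algebraic mixed Hodge modules and their standard functorial properties \cite{Sa1,Sa2}. In order to twist by characters of finite order, we let a cyclotomic subfield of $\bC$ act on them and enlarge it when necessary. Tensor products are taken over this field. Hodge filtrations and $\mathcal D$-modules refer to the direct summand on which the field acts through its inclusion in $\bC$. We call such an object a \emph{Hodge module}. By $\psi$ and $\phi$ we denote the nearby and vanishing cycles, with all eigenvalues, shifted so as to be exact.

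Let $M$ be a Hodge module on $\bA^1$. Outside a finite set $\Sigma$ it is \emph{smooth}, i.e.\ of the form $\bV[1]$ for an admissible variation of mixed Hodge structure $\bV$. For $t\notin\Sigma$, the relative cohomology $H^*(\bA^1,t;M)$ is concentrated in degree $0$. This follows from Artin's vanishing theorem, since the sheaf $\mathcal H^{-1}M$ has no sections with finite support. We get an exact sequence of variations
\begin{equation}\label{e:rel}
0\to H^{-1}(\bA^1,M)\to\bV_t\to H^0(\bA^1,t;M)\to H^0(\bA^1,M)\to0 .
\end{equation}
Let $\Sp_\infty(M)$ be the spectrum of the limit of $H^0(\bA^1,t;M)$ as $t\to\infty$, and let $\Sp_c(M)=\Sp(\phi_{t-c}M)$ for $c\in\bC$. These spectra are additive in exact sequences, and they are empty if $M$ is smooth on all of $\bA^1$.

At a puncture with local coordinate $z$, let $V^\gamma$ be Deligne's extension of $\bV$ on which the residue of $z\partial_z$ has eigenvalues in $[\gamma,\gamma+1)$. The \emph{exponents} of $\Gr_F^p\bV$ at this puncture are the numbers $\beta\in[0,1)$, counted $\dim\Gr_F^p\Gr_V^\beta$ times. An exponent $\beta$ at $\infty$ gives the number $p+\beta$ in the spectrum of the limit of $\bV_t$. An exponent $\beta\ne0$ at $c$ gives the number $p+1-\beta$ in $\Sp_c(M)$.

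\subsection{Polynomials}\label{ss:poly}
For a polynomial $f:\bC^n\to\bC$ we put
\[M_f=\pH^0(Rf_*\bQ[n]),\qquad \Sp(f)=\Sp_\infty(M_f),\qquad \Sp_c(f)=\Sp_c(M_f).\]
Since the functors used above are exact, $\Sp(f)$ is the spectrum of the limit at infinity of $H^n(\bC^n,G)=\tilde H^{n-1}(G)$, where $G$ is the general fibre. It is the usual \emph{spectrum at infinity}, and its size is $b(f):=\dim\tilde H^{n-1}(G)$.

Likewise, $\Sp_c(f)$ is the spectrum of the vanishing cohomology $H^n(f^{-1}(D),G)$, where $D$ is a small disc around $c$, cf.\ \cite{MM}. If $f$ has isolated singularities, including at infinity, then $|\Sp_c(f)|$ is the sum of the numbers $\mu$ and $\lambda$ on the level $c$, and $b(f)=\mu+\lambda$, see \cite{ST1}.

In all cases, $\Sp_c(f)$ contains the sum of the spectra of the isolated critical points on $f^{-1}(c)$. To see this, extend $f$ to a proper map $\bar f$ by an affine open embedding $j$. Then $\phi_{t-c}M_f=H^0(\phi_{\bar f-c}Rj_*\bQ[n])$, and each isolated critical point contributes its vanishing cohomology as a direct summand.

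\section{Semi-continuity across fibres}\label{s:main}

The following three theorems will be proved in \S\ref{s:proof}.

\begin{theorem}\label{t:germ}{\bf (Splitting of a singularity)}\\
Let $g_s$ be a holomorphic one-parameter deformation of a germ $g_0:(\bC^n,0)\to(\bC,0)$ with an isolated critical point. For small $s\neq0$, let $\sigma_c$ be the sum of the spectra of the critical points of $g_s$ near the origin which lie on the level $c$. Then
\[(\sigma_c)_{c\in\bC}\preceq\Sp(g_0).\]
\end{theorem}

\begin{theorem}\label{t:poly}
For every polynomial $f:\bC^n\to\bC$ we have
\[(\Sp_c(f))_{c\in\bC}\preceq\Sp(f).\]
\end{theorem}

By a \emph{deformation} of a polynomial $f_0$ we mean a family $f_s$ of polynomials of bounded degree, holomorphic in $s\in(\bC,0)$. For small $s\ne0$, the values $c$ with $\Sp_c(f_s)\neq0$ form finitely many Puiseux branches $c_i(s)$. Each of them has a limit in $\bC\cup\{\infty\}$ as $s\to0$. We abbreviate $\sigma_i=\Sp_{c_i(s)}(f_s)$.

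\begin{theorem}\label{t:exch}{\bf (Spectral exchange law)}\\
For any deformation of any polynomial $f_0$ there are spectra $\varepsilon_u$, $u\in\bC\cup\{\infty\}$, such that for small $s\neq0$:
\begin{enumerate}
\item $(\sigma_i)_{c_i\to u}\preceq\Sp_u(f_0)+\varepsilon_u$, for every $u\in\bC$;
\item $\big(\Sp(f_0)+\varepsilon_\infty,\ (\sigma_i)_{c_i\to\infty}\big)\preceq\Sp(f_s)$;
\item $(\varepsilon_u)_{u\in\bC}\preceq\varepsilon_\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The spectrum $\varepsilon_u$ accounts for the vanishing cycles which are lost at the value $u$. Its size is the excess in the inequality of \cite[Theorem 4.2]{ST2}, summed over the points of the fibre; our statement does not separate these points. Applying (I) to the first member of the family in (b) gives $\Sp(f_0)(I)\le\Sp(f_s)(I)$, the inequality proved in \cite{NS} for weakly tame functions.
\end{remark}

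\section{Splitting, persistence and the number of singular points}\label{s:cons}

For an isolated critical point in $n$ variables, put $v=\sum_{\alpha\in\Sp}(\alpha-\frac n2)^2$. The Milnor number is conserved when a singularity splits. In contrast, every additional critical point costs a definite amount of $v$.

\begin{corollary}\label{c:split}
Suppose that a singularity with spectrum $\alpha_1\le\dots\le\alpha_\mu$ splits into critical points $p_1,\dots,p_k$, on arbitrary levels. Then:
\begin{enumerate}
\item $\displaystyle v(g_0)\ge v(p_1)+\dots+v(p_k)+\frac{k-1}{2\pi^2}$;
\item the smallest spectral numbers of any $m$ of these points add up to at least $\alpha_1+\dots+\alpha_m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $y=\alpha-n/2$. By A'Campo's theorem \cite{AC}, the monodromy of an isolated critical point has trace $(-1)^n$ on the vanishing cohomology. This means that $\sum\cos2\pi y=1$. Now (a) is (C) for the convex function $2\pi^2y^2+\cos2\pi y$. Part (b) follows from majorisation.
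\end{proof}

The use of the trace is borrowed from L\^e's proof of the non-splitting theorem \cite{Le}.

\begin{corollary}\label{c:const}
Let $f_s$ be a deformation with $b(f_s)$ constant. Then $\Sp(f_s)=\Sp(f_0)$, and $(\sigma_i)_{c_i\to u}\preceq\Sp_u(f_0)$ for every $u\in\bC$.

Let $m$ be the total Milnor number of the isolated critical points of $f_s$ whose values tend to $u$, and let $\beta_1\le\dots\le\beta_l$ be the elements of $\Sp_u(f_0)$. Then
\begin{equation}\label{e:emit}
\beta_1+\dots+\beta_m\ \le\ \frac{mn}2\ \le\ \beta_{l-m+1}+\dots+\beta_l .
\end{equation}
\end{corollary}

\begin{proof}
Comparing sizes in Theorem \ref{t:exch}, we see that no $c_i$ escapes and that all $\varepsilon_u$ are empty. This gives the first two claims. The critical points in question contribute $m$ spectral numbers with mean $n/2$, so \eqref{e:emit} follows from majorisation.
\end{proof}

In particular, if the mean of $\Sp_u(f_0)$ is not $n/2$, then the singularities over $u$ cannot all turn into $\mu$-singularities. This persistence criterion complements \cite[Corollary 6.4]{ST2}, as it requires nothing about the degree or the type of the singularities at infinity.

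\begin{corollary}\label{c:count}
Any $r$ fibres of a polynomial of degree at most $d$ in $n$ variables contain together at most
\[\#\Big\{k\in\{1,\dots,d-1\}^n\ \Big|\ \frac{n-1-r}2<\frac{k_1+\dots+k_n}d\le\frac{n-1+r}2\Big\}\]
isolated singular points.
\end{corollary}

\begin{proof}
An isolated singularity deforms to a node, hence has a spectral number in $(\frac n2-1,\frac n2]$. By Theorem \ref{t:poly}, the number of points is therefore at most $\Sp(f)(I)$, where $I=(\frac{n-1-r}2,\frac{n-1+r}2]$. By Theorem \ref{t:exch}(b) this is at most $\Sp(f+s\sum x_j^d)(I)$ for small $s\ne0$.

The polynomials of degree $d$ with non-singular leading form make up a Zariski-open set on which $b=(d-1)^n$. By Corollary \ref{c:const} they all have the spectrum at infinity of $\sum x_j^d$. By Theorem \ref{t:poly} this is the spectrum of its only critical point, which consists of the numbers $\sum k_j/d$.
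\end{proof}

For $n=r=2$ we recover Chmutov's $\frac78d^2+O(d)$. Applying the one-fibre theorem twice would only give $d^2+O(d)$.

\section{Twists and shifts}\label{s:twist}

For $x\in\bQ$, let $L_x(z)$ be the variation of rank one and type $(0,0)$ on $\bC^*$ with connection $d+x\,dz/z$. It depends only on $x$ modulo $\bZ$. We call $x$ \emph{generic} for $M$ if it is congruent modulo $\bZ$ neither to $0$ nor to an element of any of the spectra of $M$.

For generic $x$ and any $u\in\bC$, the local monodromies of $M\otimes L_x(t-u)$ at $u$ and at $\infty$ have no eigenvalue $1$. So its cohomology on $\bA^1\setminus\{u\}$ is the same with and without compact supports. By Artin's theorem it reduces to the single group
\[H(M,u,x):=H^0_c\big(\bA^1\setminus\{u\},\,M\otimes L_x(t-u)\big).\]

\begin{lemma}\label{l:window}
For generic $x$ and every $u\in\bC$,
\[\dim\Gr_F^{\lfloor x\rfloor}H(M,u,x)=\big(\Sp_\infty(M)-\Sp_u(M)\big)\big((x-1,x)\big).\]
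\end{lemma}

\begin{proof}
Both sides are additive in $M$, and they agree if $M$ is supported at a point. We may therefore assume that $M=Rj_*\bV[1]$, where $j$ is the inclusion of $X=\bA^1\setminus\Sigma$ and $u\in\Sigma$.

Let $h^p$ and $d^p$ be the rank and the degree of the bundle $E^p=\Gr_F^pV^0$ on $\bP^1$. The groups $\Gr_F^pH^*(X,\bV)$ are the hypercohomology of the complex $E^p\to E^{p-1}\otimes\Omega^1(\log(\Sigma+\infty))$, see \cite[\S3]{Sa2}. By Riemann--Roch,
\[e^p:=\dim\Gr^p_FH^1-\dim\Gr^p_FH^0=d^{p-1}-d^p+|\Sigma|\,h^{p-1}-h^p.\]
The spectrum $\Sp_u(M)$ consists of the numbers $p+1-\beta$, for all exponents $\beta$ of $E^p$ at $u$. This includes $\beta=0$, since for our $M$ the unipotent parts satisfy $\phi_1\simeq\psi_1(-1)$. By \eqref{e:rel}, $\Sp_\infty(M)$ consists of the numbers $p+\beta$, for the exponents at $\infty$, with $e^p$ added to the multiplicity of each integer $p$.

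Write $x=p+a$ with $p\in\bZ$ and $0<a<1$. Let $N_u^q$ count the exponents $\beta>1-a$ of $E^q$ at $u$, and let $N^q_\infty$ count its exponents $\beta<a$ at $\infty$. Then
\begin{align*}
\Sp_u(M)((x-1,x))&=N_u^p+h^{p-1}-N_u^{p-1},\\
\Sp_\infty(M)((x-1,x))&=N_\infty^p+h^{p-1}-N_\infty^{p-1}+e^p .
\end{align*}
The twist adds $a$ to the residues at $u$ and subtracts $a$ from those at $\infty$. Bringing them back into $[0,1)$ replaces $d^q$ by $d^q+N_u^q-N_\infty^q$. Hence it replaces $e^p$ by the difference of the two displayed numbers.
\end{proof}

Let $\cL_a$ be the extension by zero of $L_a[1]$ to $\bA^1$. Let $*$ denote additive convolution with compact supports.

\begin{lemma}\label{l:shift}
If $a\in(0,1)$ is generic for $M$, then $M*\cL_a$ is a Hodge module. Its spectra, at each $c\in\bC$ and at $\infty$, are those of $M$ translated by $1-a$.
\end{lemma}

\begin{proof}
The stalk of $M*\cL_a$ at $u$ is $H(M,u,a)[1]$, so this complex lies in perverse degrees $\le0$. It lies in perverse degrees $\geq0$ because the addition map is affine.

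Let $x$ be generic for $M*\cL_a$ and let $x+a$ be generic for $M$. Rescaling the variable of integration gives $\cL_a*\cL_x\simeq\cL_{a+x}\otimes J$, where $J=H(\cL_a,1,x)$. We have $\Sp_\infty(\cL_a)=\{1-a\}$. So by Lemma \ref{l:window}, $J$ has rank one and its Hodge filtration jumps at $\lfloor x\rfloor-\lfloor x+a-1\rfloor$. By associativity of convolution,
\[\dim\Gr_F^{\lfloor x\rfloor}H(M*\cL_a,u,x)=\dim\Gr_F^{\lfloor x+a-1\rfloor}H(M,u,x+a-1).\]
By Lemma \ref{l:window}, the difference $\Sp_\infty-\Sp_u$ is translated by $1-a$. Taking $u$ general gives the claim for $\Sp_\infty$, and then it follows for every $\Sp_u$.
\end{proof}

\section{Stability of the two filtrations}\label{s:stab}

\subsection{Linear algebra}
A \emph{filtered operator} consists of:
\begin{itemize}
\item[$-$] an endomorphism $T$ of a finite-dimensional complex vector space $A$, with generalised eigenspaces $A_c$;
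\item[$-$] a decreasing filtration $F^\alpha$ of $A$ such that $TF^\alpha\subset F^{\alpha-1}$;
\item[$-$] an increasing filtration $U_\alpha=\bigoplus_cU_\alpha A_c$ such that $(T-c)U_\alpha A_c\subset U_{\alpha-1}A_c$.
\end{itemize}
The filtrations are indexed by $\bR$ and have rational jumps. For a subspace $A'$, let $\deg_FA'$ and $\deg_UA'$ be the sums of the jumps of the induced filtrations, counted with multiplicities. We call the filtered operator \emph{semistable} if
\[\deg_FA'\le\deg_UA'\quad\text{for every $T$-stable subspace }A',\]
with equality for $A'=A$.

\begin{proposition}\label{p:lin}
For a semistable filtered operator, let $\sigma$ be the multiset of jumps of $F$ and let $\sigma_c$ be the multiset of jumps of $U$ on $A_c$. Then $(\sigma_c)_{c\in\bC}\preceq\sigma$.
\end{proposition}

\begin{proof}
{\bf (C).} The operator $T$ is scalar on each $\Gr^U_\alpha A_c$. Hence for each $m$ there is a $T$-stable subspace $A'$ of dimension $m$ such that $\deg_UA'$ is the sum of the $m$ smallest jumps of $U$. The sum of the $m$ smallest jumps of $F$ is at most $\deg_FA'\le\deg_UA'$, with equality for $m=\dim A$. This is majorisation.

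{\bf (I).} Moving all intervals slightly to the right, by the same amount, changes none of the counts. So we may assume that no end point is a jump. Put
\[P=\prod_c(T-c)^{r_c},\qquad F^\pm=F^{x\pm r/2},\qquad U^\pm=\bigoplus_cU_{x_c\pm r_c/2}A_c,\]
where $c$ runs over the chosen indices. Then $PF^+\subset F^-$ and $PU^+\subset U^-$. We claim that
\begin{equation}\label{e:claim}
F^+\cap U^+\cap\ker P=0,\qquad F^-+U^-+PA=A.
\end{equation}

Suppose that $\omega=\sum\omega_c\neq0$ lies in the first space. Its minimal polynomial is $\prod(T-c)^{k_c}$ with $0\le k_c\le r_c$. Put $k=\sum k_c$. The space $A'=\bC[T]\omega$ has the basis $T^j\omega$, $0\le j<k$, and also the basis $(T-c)^j\omega_c$, $0\le j<k_c$. These give
\begin{align*}
\deg_FA'&\ge k\big(x+\tfrac r2\big)-\tfrac12k(k-1),\\
\deg_UA'&<\sum_c\Big(k_c\big(x_c+\tfrac{r_c}2\big)-\tfrac12k_c(k_c-1)\Big).
\end{align*}
The second inequality is strict because the end points are not jumps. Subtracting, and using $rx=\sum r_cx_c$, we get
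\[\deg_FA'-\deg_UA'>\sum_{c\ne c'}k_c(r_{c'}-k_{c'})\Big(\frac12+\frac{x_{c'}-x_c}r\Big).\]
The right hand side is non-negative, since $|x_{c'}-x_c|\le(r_c+r_{c'})/2\le r/2$. This contradicts semistability and proves the first claim.

Now give $A^*$ the transposed operator and the dual filtrations, whose jumps are the negatives of the original ones. This is a filtered operator. It is semistable, because $\deg(A'^\perp)=\deg A'-\deg A$ for both filtrations. The first claim for $A^*$, with centres $-x_c$, says that no non-zero linear form vanishes on $F^-$, $U^-$ and $PA$. This is the second claim.

By \eqref{e:claim}, $P$ embeds $F^+\cap U^+$ into $F^-\cap U^-$, and it maps $A/(F^++U^+)$ onto $A/(F^-+U^-)$. Adding the two resulting inequalities gives
\[\dim F^++\dim U^+\le\dim F^-+\dim U^-.\]
Thus $\dim U^+/U^-\le\dim F^-/F^+$, which is (I).
\end{proof}

\subsection{The operator attached to a Hodge module}
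Let $\bV$ be a polarisable variation of Hodge structure on $\bA^1\setminus\Sigma$. A subbundle $E'$ of $\Gr_F\bV$ has a saturated extension in $\Gr_FV^0$, and it inherits exponents at the punctures. Its \emph{parabolic degree} $\pdeg E'$ is the degree of this extension plus the sum of all its exponents.

We use the following consequence of the curvature properties of the Hodge metric \cite{Si}. \emph{If a graded subbundle $E'\subset\Gr_F\bV$ is stable under the Higgs field $\Gr_F\nabla$, then $\pdeg E'\le0$. Moreover $\pdeg\Gr_F\bV=0$.}

For $-1<\gamma\le0$, let $E'^{\,\gamma}$ be the saturated extension of $E'$ with respect to $V^\gamma$ at the points of $\Sigma$ and to $V^0$ at $\infty$. Then the definition gives
\begin{equation}\label{e:par}
\pdeg E'=\int_{-1}^0\deg E'^{\,\gamma}\,d\gamma+(\text{sum of the exponents of $E'$ at }\infty).
\end{equation}

\begin{proposition}\label{p:stab}
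Let $M$ be a simple non-constant Hodge module on $\bA^1$ whose spectra contain no integers. Then there is a semistable filtered operator with $\sigma=\Sp_\infty(M)$ and $\sigma_c=\Sp_c(M)$ for all $c$.
\end{proposition}

\begin{proof}
The module $M$ is pure. It is not supported at a point, and $H^{-1}(\bA^1,M)=0$. Since $\Sp_\infty(M)$ contains no integers, \eqref{e:rel} shows that $H^0(\bA^1,M)=0$ as well.

We index the Hodge filtration of the underlying left $\mathcal D$-module so that $F_k=F^{-k}$ outside $\Sigma$. At $c\in\Sigma$ we denote the Kashiwara--Malgrange filtration of $M$ by $V^\gamma$. By \cite[\S3.2]{Sa1}, for $\gamma>-1$ it is Deligne's extension with its Hodge filtration, and
\begin{equation}\label{e:saito}
\partial_t:F_k\Gr_V^\gamma M\xrightarrow{\ \sim\ }F_{k+1}\Gr_V^{\gamma-1}M\qquad\text{for }\gamma<0.
\end{equation}

\emph{Step 1: the operator.} Let $R_k$ be the coherent sheaf on $\bP^1$ which equals $\Gr^F_kM$ on $\bA^1$ and $\Gr_F^{-k}V^0$ near $\infty$. It is zero for $k\ll0$ and supported on $\Sigma$ for $k\gg0$. The derivation $\partial_t$ induces $\mathcal O$-linear maps
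\[\xi:R_k\to R_{k+1}(-\infty).\]
These two-term complexes are the graded pieces of the de Rham complex of $M$ with a logarithmic pole at $\infty$. By strictness of the direct image they compute $\Gr_FH^*(\bA^1,M)=0$. So $\xi$ is bijective on $H^0$ and on $H^1$.

Since $H^1(R_k)$ is a quotient of $H^1(R_k(-\infty))$, induction on $k$ shows that all these groups vanish. Put $A_k=H^0(\bP^1,R_k)$. We get exact sequences
\begin{equation}\label{e:Ak}
0\to A_{k-1}\xrightarrow{\ \xi\ }A_k\to R_k|_\infty\to0 .
\end{equation}
We regard the $A_k$ as subspaces of $A:=A_N$, for $N\gg0$. Let $T$ be multiplication by $t$ on $A$.

\emph{Step 2: the filtrations.} For $0\le\beta\le1$, let $F^{-k+\beta}A\subset A_k$ consist of the sections which lie in $\Gr_F^{-k}V^\beta$ near $\infty$. By \eqref{e:Ak} this is a well defined filtration, with $F^{-k}A=A_k$, and its jumps form $\Sp_\infty(M)$. The map $T:A_k\to A_{k+1}$ is induced by $t\partial_t$, which preserves $V^\beta$ at $\infty$. Hence $TF^\alpha\subset F^{\alpha-1}$.

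The space $A_c$ is the stalk at $c$ of $R_k$ for $k\gg0$. By \eqref{e:saito}, $\xi$ induces isomorphisms $R_k/V^\gamma R_k\simeq R_{k+1}/V^{\gamma-1}R_{k+1}$ at $c$, for all $k$ and all $\gamma\le0$. So $U_\alpha A_c:=V^{-k-\alpha}R_{k,c}$ does not depend on $k\gg0$, and $(T-c)U_\alpha A_c\subset U_{\alpha-1}A_c$. For every $k$ we obtain an $\mathcal O$-linear isomorphism
\begin{equation}\label{e:loc}
\bigoplus_{c\in\Sigma}R_{k,c}/V^\gamma R_{k,c}\ \simeq\ A/U_{-k-\gamma},\qquad\gamma\le0 .
\end{equation}
Letting $\gamma$ vary in $[-1,0]$ shows that the jumps of $U$ on $A_c$ form $\Sp_c(M)$. Here we use that $\Gr_V^{-1}M=0$, which holds by hypothesis.

\emph{Step 3: semistability.} Let $A'\subset A$ be $T$-stable. Put $A'_k=A'\cap A_k$ and $a_k=\dim A_k'$. Let $R'_k\subset R_k$ be the subsheaf generated by $A'_k$.

By \eqref{e:Ak}, the values at $\infty$ of the sections in $A'_k$ span a space of dimension $a_k-a_{k-1}$. On the other hand, each $\omega\in A'_{k-1}$ gives the relation $T\omega-t\omega=0$ among these sections, and $T-t$ is injective on $A'_{k-1}\otimes\bC(t)$. Hence $R'_k$ has rank $a_k-a_{k-1}$, and near $\infty$ it is a subbundle with fibre $A'_k/A'_{k-1}$. Being globally generated, it has $H^1(R'_k)=0$. Therefore
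\[\deg R'_k=h^0(R'_k)-\operatorname{rank}R'_k\ge a_{k-1}.\]

Let $E'_k$ be the subbundle of $\Gr_F^{-k}\bV$ which agrees generically with $R_k'$. For $-1<\gamma\le0$, consider the subsheaf of $R'_k$ whose sections lie in $V^\gamma R_k$ at all points of $\Sigma$. It is a subsheaf of $E_k'^{\,\gamma}$ of the same rank. Under \eqref{e:loc}, $R'_k$ maps into the image of $A'$, because $A'$ is $T$-stable. Consequently
\[\deg E_k'^{\,\gamma}\ge a_{k-1}-\dim(A'/U_{-k-\gamma}A').\]
The sum of the exponents of $E'_k$ at $\infty$ is $\int_0^1(\dim F^{-k+\beta}A'-a_{k-1})\,d\beta$. So \eqref{e:par} gives
\[\pdeg E'_k\ge\int_{-k}^{-k+1}\big(\dim F^yA'-\dim(A'/U_yA')\big)\,dy .\]
Since $\xi A'_k\subset A'_{k+1}$, the bundle $E'=\bigoplus E'_k$ is stable under the Higgs field. Summing over $k$ yields
\[0\ge\pdeg E'\ge\deg_FA'-\deg_UA'.\]

Finally let $A'=A$. The sheaf $R_k$ is globally generated, since $H^1(R_k(-\infty))=0$. So $R'_k=R_k$ and $E'=\Gr_F\bV$, and all the inequalities above are equalities.
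\end{proof}

\begin{theorem}\label{t:line}
For every Hodge module $M$ on $\bA^1$ we have
\[(\Sp_c(M))_{c\in\bC}\preceq\Sp_\infty(M).\]
\end{theorem}

\begin{proof}
By Lemma \ref{l:shift} we may assume that the spectra of $M$ contain no integers. The same then holds for its simple constituents. By additivity we may assume that $M$ is simple and non-constant. Now apply Propositions \ref{p:stab} and \ref{p:lin}.
\end{proof}

\section{Clusters of atypical values}\label{s:tree}

\begin{lemma}\label{l:gen}
Let $Z$ be an irreducible variety and let $\cM$ be a Hodge module on $Z\times\bA^1$. After replacing $Z$ by a smooth dense open subset, there is a hypersurface $\Delta\subset Z\times\bA^1$, finite and \'etale over $Z$, with the following properties. The shifted restrictions $M_z$ of $\cM$ to the lines $\{z\}\times\bA^1$ are Hodge modules, smooth outside $\Delta$. The spectrum $\Sp_\infty(M_z)$ is constant on $Z$, and $\Sp_c(M_z)$ is locally constant on $\Delta$.
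\end{lemma}

\begin{proof}
Shrink $Z$ so that $\cM$ is constructible with respect to a finite \'etale $\Delta$ and its complement. Locally over $Z$, the underlying perverse sheaf is then topologically a product. For generic $x$, the groups $H(M_z,u,x)$ therefore form variations of mixed Hodge structure over $\Delta$ and over its complement. Their Hodge numbers are locally constant, and we conclude by Lemma \ref{l:window}.
\end{proof}

Let $S$ be a smooth algebraic curve with a point $0$ and a local parameter $s$, and put $S^*=S\setminus\{0\}$. We shrink $S$ around $0$ whenever convenient. Let $\cM$ be a Hodge module on $S^*\times\bA^1$ as in Lemma \ref{l:gen}. Assume that $\Delta$ is the union of the graphs of finitely many functions $c_i\in\bC(S)$.

For $g\in\bC(S)$ and $r\in\bZ$, we pull $\cM$ back by the substitution $t=g(s)+s^rz$ and apply $\psi_s$. The result is a Hodge module $M_{g,r}$ on the $z$-line. It is smooth outside the finite limits, as $s\to0$, of the functions $(c_i-g)/s^r$. Up to a translation of $z$, it depends only on the \emph{ball}
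\[B(g,r)=\{h\in\bC(S)\mid\operatorname{ord}_0(h-g)\ge r\}.\]
We define the spectrum of this ball by $\sigma(B(g,r))=\Sp_\infty(M_{g,r})$. It is empty if the ball contains no $c_i$.

\begin{proposition}\label{p:tree}
For $g\in\bC(S)$ and $s\neq0$ close to $0$:
\begin{enumerate}
\item $\sigma(B(g,r))=\Sp_\infty(M_s)$ for $r\ll0$;
\item $\sigma(B(g,r))=\Sp_{g(s)}(M_s)$ for $r\gg0$;
\item $\sigma(B(g+us^r,r+1))=\Sp_u(M_{g,r})$ for all $r\in\bZ$ and $u\in\bC$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta(g,r)=\Sp_\infty(M_{g,r})-\Sp_0(M_{g,r})$. For large $|r|$ the module $M_{g,r}$ is smooth on $\bC^*$. Then $H(M_{g,r},0,x)=0$ for generic $x$, so $\delta(g,r)=0$ by Lemma \ref{l:window}. We first prove
\begin{equation}\label{e:sum}
\Sp_\infty(M_s)-\Sp_{g(s)}(M_s)=\sum_{r\in\bZ}\delta(g,r).
\end{equation}

We may assume that $g=0$. Take $N$ larger than $|\operatorname{ord}_0c_i|$ for all $c_i\ne0$. Start from $S\times\bP^1$ with the coordinate $s^Nt$, and blow up $2N$ times the point where the section $t=0$ meets the special fibre. We get a smooth surface $Y$, proper over $S$. Its special fibre $Y_0$ is a reduced chain of lines $C_{-N},\dots,C_N$, and $z=t/s^r$ is a coordinate on $C_r$. The closures of the graphs of the non-zero $c_i$ meet $Y_0$ only in the open parts $C_r^\circ=\{z\ne0,\infty\}$.

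Let $\mathcal N$ be the extension by zero of $\cM\otimes L_x(t)$ from $S^*\times\bC^*$ to $S^*\times\bP^1$. We compute $\psi_s\mathcal N$ on $Y_0$, excluding finitely many classes of $x$ modulo $\bZ$.
\begin{itemize}
\item[$-$] At a node, the Milnor fibre of $s$ is an annulus around $t=0$. On it $\mathcal N$ is a shifted local system whose monodromy has no eigenvalue $1$. So the stalk is zero.
\item[$-$] At the two points on the sections $t=0$ and $t=\infty$, the Milnor fibre is a disc. On it $\mathcal N$ is a shifted local system extended by zero at the centre. Again the stalk is zero.
\item[$-$] Along $C_r^\circ$ we have $L_x(t)=L_x(z)\otimes L_{rx}(s)$. The second factor only shifts the indices of the $V$-filtration along $s=0$. So the filtered $\mathcal D$-module of $\psi_s\mathcal N$ is that of $M_{0,r}\otimes L_x(z)$.
\end{itemize}
Nearby cycles commute with the proper map $Y\to S$, and passing to a limit mixed Hodge structure preserves $\dim\Gr_F^p$. Therefore
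\[\dim\Gr_F^pH(M_s,0,x)=\sum_r\dim\Gr_F^pH(M_{0,r},0,x).\]
Now \eqref{e:sum} follows from Lemma \ref{l:window}.

Fix $g$ and $r$, and apply \eqref{e:sum} to $g'=g+us^r$ with $u\in\bC$ general. Then $\Sp_{g'(s)}(M_s)=0$. We have $\delta(g',q)=\delta(g,q)$ for $q<r$, and $\delta(g',r)=\Sp_\infty(M_{g,r})$. For $q>r$ the ball $B(g',q)$ contains no $c_i$, so $\delta(g',q)=0$. Thus
\begin{equation}\label{e:partial}
\Sp_\infty(M_{g,r})=\Sp_\infty(M_s)-\sum_{q<r}\delta(g,q).
\end{equation}
This gives (a), and together with \eqref{e:sum} it gives (b). Subtracting \eqref{e:partial} for $r$ and for $r+1$ gives $\Sp_\infty(M_{g,r+1})=\Sp_0(M_{g,r})$. Replacing $g$ by $g+us^r$, now with arbitrary $u$, we get (c).
\end{proof}

\begin{corollary}\label{c:tree}
Let $B_1,\dots,B_m$ be disjoint balls inside a ball $B$, which together contain all the $c_i$ lying in $B$. Then $(\sigma(B_j))_j\preceq\sigma(B)$.
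\end{corollary}

\begin{proof}
The ball $B=B(g,r)$ is the disjoint union of the balls $B(g+us^r,r+1)$, $u\in\bC$. By Proposition \ref{p:tree}(c) and Theorem \ref{t:line} for $M_{g,r}$, their spectra form a family subordinate to $\sigma(B)$. Discard those balls which contain no $B_j$, since their spectra are empty. Subdivide the others in the same way until the $B_j$ are reached. This takes finitely many steps, and $\preceq$ is transitive.
\end{proof}

\section{Proof of Theorems \ref{t:germ}, \ref{t:poly} and \ref{t:exch}}\label{s:proof}

Theorem \ref{t:poly} is Theorem \ref{t:line} for $M=M_f$.

\begin{proof}[Proof of Theorem \ref{t:exch}]
We first reduce to an algebraic family. Let $Z$ be the Zariski closure of the arc $s\mapsto f_s$ in a space of polynomials of bounded degree. By generic base change, over a dense open set $Z^\circ\subset Z$ the modules $M_f$ are the restrictions of one Hodge module. We may assume that Lemma \ref{l:gen} holds over $Z^\circ$. We have $f_s\in Z^\circ$ for small $s\ne0$.

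After a substitution $s\mapsto s^e$, the punctured arc lifts to a connected component $Z'$ of the covering of $Z^\circ$ which orders the sheets $c_1,\dots,c_m$ of $\Delta$. The lifted arc has a limit point in the closure of $Z'$ in $Z\times(\bP^1)^m$. Choose an irreducible algebraic curve in this closure which passes through the limit point and meets $Z'$. Let $(S,0)$ be its normalisation at a branch through that point. The new family has the same $f_0$ and the same limits of the $c_i$. It also has the same spectra $\Sp(f_s)$ and $\sigma_i$, since these are constant on $Z'$. So it suffices to treat this family.

Let $\Psi:S\times\bC^n\to S\times\bA^1$ be the map $(s,y)\mapsto(s,f_s(y))$. Put $K=R\Psi_*\bQ[n+1]$ and $\cM=\pH^0K$. Then $M_s=M_{f_s}$ for $s\ne0$ near $0$, and we are in the situation of \S\ref{s:tree}.

We compare $\psi_s\cM$ with $M_{f_0}$ by the argument of \cite[\S3]{NS}, see also \cite{MM}. Let $i$ be the inclusion of $\{0\}\times\bA^1$. Base change gives $i^!K[1]=Rf_{0*}\bQ[n](-1)$. There is a distinguished triangle
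\[\phi_{s,1}K\xrightarrow{\ \mathrm{var}\ }\psi_{s,1}K(-1)\longrightarrow i^!K[1]\xrightarrow{\ +1\ }.\]
Since $\Psi$ is affine, $\pH^1K=0$, and so $\pH^1\phi_{s,1}K=0$. Hence $\psi_{s,1}\cM$ surjects onto $M_{f_0}$. We obtain an exact sequence of Hodge modules on $\bA^1$,
\[0\to\mathcal E\to\psi_s\cM\to M_{f_0}\to0 .\]

Put $\varepsilon_u=\Sp_u(\mathcal E)$ for $u\in\bC\cup\{\infty\}$. Then (c) is Theorem \ref{t:line} for $\mathcal E$. Since $\psi_s\cM=M_{0,0}$, Proposition \ref{p:tree}(c) gives
\[\sigma(B(0,0))=\Sp(f_0)+\varepsilon_\infty,\qquad\sigma(B(u,1))=\Sp_u(f_0)+\varepsilon_u .\]
By Proposition \ref{p:tree}(a) and (b), a very large ball has the spectrum $\Sp(f_s)$, and a very small ball around $c_i$ has the spectrum $\sigma_i$.

Now (a) is Corollary \ref{c:tree} for $B(u,1)$ and small balls around the $c_i$ which tend to $u$. Part (b) is the same corollary for a very large ball, inside which we take $B(0,0)$ and small balls around the $c_i$ which tend to $\infty$.
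\end{proof}

\begin{proof}[Proof of Theorem \ref{t:germ}]
Let $\mu$ be the Milnor number of $g_0$ and put $d=\mu+2$. Let $f_0$ be the sum of the $(d-1)$-jet of $g_0$ and a general form of degree $d$. By finite determinacy, the germ of $f_0$ at the origin is right equivalent to $g_0$. By Bertini's theorem, the origin is the only singular point of $f_0^{-1}(0)$.

The polynomials of degree $<d$ span the Milnor algebra. By versality we may therefore assume that $g_s$ is the restriction of $f_s=f_0+q_s$, where $\deg q_s<d$ and $q_0=0$.

All $f_s$ have the same non-singular leading form. So they have no vanishing cycles at infinity, and their critical points stay bounded. The critical points whose values tend to $0$ are thus exactly those which tend to the origin. By \S\ref{ss:poly}, $\Sp_0(f_0)=\Sp(g_0)$, and the $\sigma_i$ with $c_i\to0$ are the non-empty spectra $\sigma_c$ of the statement. Their total size is $\mu$. Hence $\varepsilon_0=0$ in Theorem \ref{t:exch}(a), and the theorem follows.
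\end{proof}

\section{Examples}\label{s:ex}

\subsection{Splitting of germs}

\begin{example}
The singularity $x^2+y^3+z^{11}$ deforms into
\[x^2+y^3+11\int_0^zw^5(w-s)^5\,dw,\]
which has two $\tilde E_8$ points on different levels. Each of them has smallest spectral number $1$. Corollary \ref{c:split}(b) reads $\frac{61}{66}+\frac{67}{66}\le2$.

Now take $T_{2,3,N}$ with $N\ge16$. It is adjacent to $\tilde E_8$, and $\mu=N+4\ge20$. So neither the Milnor number nor the one-fibre theorem excludes two $\tilde E_8$ points on different levels. The convexity law excludes them, since $\alpha_1+\alpha_2=2+\frac1N$.
\end{example}

\begin{example}
The family $x^3+y^3+z^3-3s^2z$ splits $\tilde E_6$ into two $D_4$ points. Here Corollary \ref{c:split}(b) is an equality: $1+\frac43=\frac76+\frac76$. For the splitting of $A_2$ into two Morse points, $v$ drops by $\frac1{18}$. The constant $\frac1{2\pi^2}$ in Corollary \ref{c:split}(a) is thus within ten percent of the best possible one.
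\end{example}

\subsection{Exchange at infinity}

\begin{example}
$f_0=x+(xy)^k$, $k\ge2$.\\
With $w=xy$, the fibre over $t\ne0$ is $\bC\setminus\{w^k=t\}$. Its first cohomology has type $(1,1)$, and the monodromy permutes the $k$ punctures cyclically. Hence
\[\Sp(f_0)=\Sp_0(f_0)=\{1,\ 1+\tfrac1k,\ \dots,\ 2-\tfrac1k\}.\]
All $k$ vanishing cycles are at infinity. By \eqref{e:emit}, in any deformation with $b(f_s)=k$, of any degree, at most one of them can become a $\mu$-singularity.

The family $f_0+sxy$ attains this bound. For $k=3$ it is \cite[Example 8.1]{ST2}. There the spectrum $\{1,\frac43,\frac53\}$ splits into $\{1\}$ for the Morse point and $\{\frac32\}$ for each of the two $\lambda$-singularities.
\end{example}

\subsection{Sharpness of Theorem \ref{t:line}}

\begin{example}
The function $x_1+\dots+x_n+(x_1\cdots x_n)^{-1}$ on the torus has the well known spectrum at infinity $\{0,1,\dots,n\}$. It has $r=n+1$ Morse points, all on different levels. If every $I_c$ is $(\frac n2-1,\frac n2]$, then $I=(-1,n]$ and (I) is an equality. It would fail for any shorter concentric interval.
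\end{example}

\begin{example}
For rational $0<a<\frac12$, extend $(L_a(t)\otimes L_a(t-1))[1]$ by zero to $\bA^1$. This module has $\Sp_0=\Sp_1=\{1-a\}$ and $\Sp_\infty=\{1-2a,1\}$. By Lemma \ref{l:shift} and Tate twists, these spectra can be translated by a dense set of numbers. So a continuous function $\varphi$ which satisfies the inequality in (C) for all Hodge modules must satisfy $2\varphi(y)\le\varphi(y-a)+\varphi(y+a)$ for all $y$. It is therefore convex.
\end{example}

\end{document}
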